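\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{The Density of Lightly Crossed Edges\\ in Drawings of Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H_k(n)$ be the largest number of edges with at most $k$ crossings in a simple drawing of the complete graph $K_n$. Ringel proved in 1964 that $H_0(n)=2n-2$. Harborth and Mengersen took up the case $k=1$ in 1990 and solved it for $n\le 9$.

In this paper we solve it for all remaining $n$: we show that $H_1(n)=\lfloor 5(n-1)/2\rfloor$ for every $n\ge 10$. We also determine $H_2(n)$ for $n\ge536$. It is $3n-3$ if $n\equiv1\pmod 3$, and $3n-4$ otherwise.

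For arbitrary $k$ we show that $H_k(n)$ differs from the maximum number of edges of an $n$-vertex outer $k$-planar graph by $O(k^{3/2})$, independently of $n$. We close with some open questions.
\end{abstract}

\section{Introduction}

In a \emph{simple drawing} of a graph, vertices are points of the sphere and edges are Jordan arcs with no vertex in their interior. Any two edges share at most one point, which is a common endpoint or a proper crossing. As usual, no three edges cross in the same point.

A typical edge in a simple drawing of $K_n$ is crossed many times, and it is natural to ask how many edges can escape this. We denote by $H_k(n)$ the maximum, over all simple drawings of $K_n$, of the number of edges with at most $k$ crossings. These edges form a \emph{$k$-planar} graph, that is, a graph that can be drawn with at most $k$ crossings per edge. However, they must also leave room for all the other edges of $K_n$, and the problem is to find out how much this costs.

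\paragraph{Related work.}
Ringel~\cite{Ringel} proved $H_0(n)=2n-2$ for $n\ge4$, which should be compared with the $3n-6$ edges of a planar graph. Harborth and Mengersen~\cite{HM} studied the case $k=1$. They determined $H_1(n)$ for $n\le9$ and gave general estimates. A recent account is given by Chen and Sol\'e-Pi~\cite{CS}, who investigate such questions for straight-line drawings. The opposite problem, to minimize the number of edges with few crossings, was considered by Harborth and Th\"urmann~\cite{HT} and by Kyn\v{c}l and Valtr~\cite{KV}.

The general upper bounds for $k\geq1$ that we know of are inherited from $k$-planar graphs. By results of Pach and T\'oth~\cite{PT}, these have at most $4n-8$ edges for $k=1$, at most $5n-10$ edges for $k=2$, and at most $4.108\sqrt{k}\,n$ edges for every $k\ge1$.

A graph is \emph{outer $k$-planar} if it has a straight-line drawing with vertices in convex position in which every edge crosses at most $k$ others. Let $M_k(n)$ be the maximum number of edges of such a graph on $n$ vertices. \'Abrego \textit{et al.}~\cite{Abrego} studied $M_k(n)$ for $k\le4$. In particular, $M_3(n)=\frac{13}{4}n+O(1)$ and $M_4(n)=\frac72n+O(1)$.

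\paragraph{Our results and more related work.}
Our main result, together with the small cases in~\cite{HM}, determines $H_1(n)$ for all $n$.

\begin{theorem}\label{thm:one}
For every $n\ge10$ we have $H_1(n)=\lfloor 5(n-1)/2\rfloor$.
\end{theorem}

We solve the next case for large $n$.

\begin{theorem}\label{thm:two}
For every $n\ge536$ we have $H_2(n)=3n-3$ if $n\equiv1\pmod3$, and $H_2(n)=3n-4$ otherwise.
\end{theorem}

For general $k$ we reduce the problem to convex position.

\begin{theorem}\label{thm:all}
For all $k\ge1$ and $n\ge3$ we have
\[
M_k(n)\le H_k(n)\le M_k(n-1)+9(k+1)\sqrt{k}.
\]
In particular, $H_3(n)=\frac{13}{4}n+O(1)$ and $H_4(n)=\frac72n+O(1)$.
\end{theorem}

For Theorems~\ref{thm:one} and~\ref{thm:two} we keep only the edges with few crossings and look at the cells of this subdrawing. Large cells force the subdrawing to be sparse, but they are needed to accommodate the remaining edges. Paying for edges with the sizes of cells is a technique of Kaufmann and Ueckerdt~\cite{KU}. The identities~\eqref{eq:sums} and~\eqref{eq:w} below are variants of the Density Formula of Kaufmann \textit{et al.}~\cite{DF}. We derive them directly, since our subdrawings may be disconnected.

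\section{Examples of Drawings with Many Lightly Crossed Edges}\label{sec:examples}

Ringel's bound is attained by a wheel whose missing edges run outside the rim. The first examples fill the sectors of this wheel with small cliques. We do not claim the resulting lower bound for $k=1$ as new; to the best of our knowledge it goes back to~\cite{HM}.

\begin{proposition}\label{prop:LB}
For $n\ge10$ we have $H_1(n)\ge\lfloor5(n-1)/2\rfloor$ and $H_2(n)\ge3n-4$, and even $H_2(n)\ge3n-3$ if $n\equiv1\pmod3$. Moreover, $H_k(n)\ge M_k(n)$ for all $k$ and $n$.
\end{proposition}

\begin{proof}
Let $k\in\{1,2\}$. Place $n-1$ vertices evenly on a circle and one vertex in its center. Cut the circle at vertices into arcs of $k+1$ steps each and at most one shorter arc. The vertices of an arc of $t$ steps span a convex $(t+2)$-gon with the center. Draw all sides and diagonals of these polygons as straight segments.

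Every remaining edge joins two vertices of the circle. Draw it outside the circle, as the image of the chord under inversion, and perturb these arcs to avoid multiple crossings. The drawing is simple, and every straight edge has at most $k$ crossings.

Consecutive polygons share one edge. So a polygon contributes $\binom{t+2}{2}-1$ straight edges, which is $2$, $5$, $9$ for $t=1,2,3$. Summing up gives the claimed numbers.

For the last statement, draw an outer $k$-planar graph inside a circle and all other edges outside in the same way.
\end{proof}

Cliques glued along edges, as used above, yield only $(1+o(1))\sqrt{k}$ edges per vertex when $k$ is large. The second example does better.

\begin{proposition}\label{prop:ladder}
For $k\ge3$ and $a=\lfloor\sqrt{k/3}\rfloor$ we have $M_k(n)\ge(2a-\frac12)n-O(k)$.
\end{proposition}

\begin{proof}
We may assume $N=\lfloor n/2\rfloor\ge a$. Place vertices $v_1,\dots,v_N,w_N,\dots,w_1$ in this order on a circle. Join $v_i$ to $v_j$ and $w_i$ to $w_j$ if $0<|i-j|\le a$, and join $v_i$ to $w_j$ if $|i-j|<a$. This gives $(4a-1)N-2a^2$ edges, and all degrees are at most $4a-1$.

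An edge $v_iv_{i+t}$ or $w_iw_{i+t}$ has at most $(t-1)(4a-1-t)<3a^2$ crossings. An edge $v_iw_j$ with $d=|i-j|$ has at most
\[
2\binom a2+\binom{a-1+d}{2}+\binom{a-1-d}{2}\le3(a-1)^2
\]
crossings. Hence the graph is outer $k$-planar.
\end{proof}

\section{The Upper Bounds for the Number of Edges}\label{sec:upper}

Fix $k$ and a simple drawing of $K_n$. We call an edge \emph{light} if it has at most $k$ crossings, and \emph{heavy} otherwise. Let $L$ be the subdrawing that consists of all $n$ vertices and all light edges. We write $m$ for the number of light edges and $x$ for the number of crossings in $L$. We may assume $m\ge n$.

\subsection{Notation, definitions and preliminary results}

A light edge is \emph{plain} if no light edge crosses it; heavy edges may cross it. Let $u$ be the number of plain edges.

Turning the crossings of $L$ into nodes gives a simple plane graph with $n+x$ nodes and $m+2x$ edges. We call its edges \emph{segments} and its faces \emph{cells}. Since $m\ge n$, this graph contains a cycle, and so does the boundary of every cell.

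The boundary of a cell $c$ consists of $b(c)$ closed walks, where an isolated vertex is a walk of length zero. A \emph{corner} of $c$ is a pair of consecutive steps of such a walk, and a \emph{side} of $c$ is a step along a plain edge. We let
\begin{itemize}
\item $i(c)$ and $j(c)$ be the numbers of corners at vertices and at crossings,
\item $s(c)$ be the number of sides, and
\item $p(c)$ be the number of distinct vertices on the boundary of $c$.
\end{itemize}
We omit the argument $c$ when it is clear. Counting corners and using Euler's formula, which in this form also holds for disconnected graphs, we get
\begin{equation}\label{eq:euler}
\sum_c i=2m,\qquad \sum_c j=4x,\qquad \sum_c(2-b)=2-n+m+x.
\end{equation}

Let $r=i-p+3(b-1)$. At most $b-1$ of the walks are isolated vertices. Hence $i\ge p-(b-1)$ and
\begin{equation}\label{eq:r}
r\ge2(b-1)\ge0.
\end{equation}
We call $c$ \emph{regular} if $r=0$, that is, if there is only one walk and it repeats no vertex. In a regular cell no plain edge is a side twice. Otherwise the walk would consist of this edge alone and contain no cycle.

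Each of the two ends of a heavy edge \emph{starts} in some cell $c$. Either the edge stays in $c$, and then it joins two vertices of $c$ that are not adjacent in $L$. Or it leaves $c$ by crossing a light edge, which is not incident to the vertex at this end.

\subsection{Counting the Edges with at Most One Crossing}

In this subsection $k=1$, so $m=u+2x$. A heavy edge can cross a light edge only if the latter is plain, and each plain edge is crossed at most once. No segment joins two crossings, and therefore $s=i-j$ for every cell.

For a cell $c$ we define
\[
\delta(c)=\tfrac32i+j+4b-8\qquad\text{and}\qquad y(c)=i+j+3b-6.
\]
From~\eqref{eq:euler} we obtain
\begin{equation}\label{eq:sums}
\sum_c\delta(c)=4n-8-m\qquad\text{and}\qquad\sum_c y(c)=3n-6-m+x.
\end{equation}
Substituting $i=p+r-3(b-1)$ and using~\eqref{eq:r} gives
\begin{equation}\label{eq:local}
\delta(c)\ge\tfrac32p-4+j+\tfrac54r\qquad\text{and}\qquad y(c)=p-3+j+r.
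\end{equation}

Let $\eta(c)$ be the number of ends of heavy edges that start in $c$. Then
\begin{equation}\label{eq:ends}
\sum_c\eta(c)=n(n-1)-2m.
\end{equation}
A cell is a \emph{wedge} if $(p,j)=(2,1)$, a \emph{triangle} if $(p,j)=(3,0)$, and \emph{special} otherwise.

\begin{lemma}\label{lem:cells}
Let $c$ be a cell.
\begin{enumerate}[label=(\roman*)]
\item We have $p\ge2$. If $p=2$, then $c$ is regular and $j\in\{1,2\}$. Triangles are regular. In particular, $\delta(c)\ge0$.
\item No heavy edge meets a wedge or crosses the side of a wedge.
\item At least $p-j-r$ distinct plain edges are sides of $c$.
\item We have $\eta(c)\le p(p-2)+j+3r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The boundary of $c$ contains a cycle and no two crossings are adjacent, so $p\ge2$. The four segments at a crossing lead to four distinct vertices. So if $p=2$, the boundary is a union of at least two internally disjoint paths of length one or two between its two vertices. Each face of such a graph is bounded by exactly two of the paths, at most one of which has length one. If $(p,j)=(3,0)$, the boundary is a $3$-cycle of plain edges. Now $\delta(c)\ge0$ follows from~\eqref{eq:local}.

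(ii) A piece of a heavy edge inside a wedge can only end at one of the two vertices or in a crossing with the side that joins them. Since the drawing and the graph are simple, no two such ends are possible for the same piece.

(iii) A regular cell has $s=p-j$ distinct sides. If $r\ge1$, then $b\le r$ by~\eqref{eq:r}. Follow each walk from one of its vertices. Each of the other $p-b$ vertices is first reached from a corner at a crossing or along a plain edge, and these plain edges are distinct. So there are at least $p-b-j\ge p-r-j$ of them.

(iv) By (iii), at most $\binom p2-(p-j-r)$ heavy edges stay in $c$, and each has two ends. Every other end leaves $c$ through a side, and no two use the same side. As $s=i-j\le p+r-j$, the bound follows.
\end{proof}

For the remainder of this subsection we suppose that the upper bound in Theorem~\ref{thm:one} fails, so
\begin{equation}\label{eq:assume}
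n\ge10\qquad\text{and}\qquad m\ge\tfrac52n-2.
\end{equation}
We first show that no cell is very large.

\begin{lemma}\label{lem:nolarge}
Every cell has at most $n-4$ vertices.
\end{lemma}

\begin{proof}
Let $F$ be a cell with $p(F)=n-h$ and $h\le3$, and let $Z$ be the set of the $h$ vertices not on $F$. By~\eqref{eq:sums}, \eqref{eq:local} and~\eqref{eq:assume},
\[
0\le\sum_{c\ne F}\delta(c)\le4n-8-m-\left(\tfrac32(n-h)-4\right)\le\tfrac32h-2.
\]
So $h\in\{2,3\}$, and every cell $c\ne F$ has $\delta(c)\le\frac52$. By~\eqref{eq:local} and Lemma~\ref{lem:cells}(i), each such cell is regular and has $p\le3$ or $(p,j)=(4,0)$. In particular, no vertex of $Z$ is isolated in $L$.

For a corner $\gamma$ at a vertex, let $\eta(\gamma)$ be the number of heavy ends in $\gamma$. Let $\omega(\gamma)\in\{0,1,2\}$ be the number of its steps that are sides. We claim that every cell $c\ne F$ satisfies
\begin{equation}\label{eq:corner}
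\sum_\gamma\bigl(1+\eta(\gamma)-\omega(\gamma)\bigr)\le4y(c),
\end{equation}
where the sum runs over the corners of $c$ at vertices of $Z$.
\begin{itemize}
\item If $c$ is a wedge, then $y=0$ and every term is $0$.
\item If $(p,j)=(2,2)$, then $y=1$ and $c$ has no side. There are at most two terms, each at most $2$.
\item If $p=3$, then $y=j$. At most $2-\omega(\gamma)$ heavy edges from $\gamma$ stay in $c$, and at most one leaves $c$. So the term is at most $2(2-\omega(\gamma))$. The numbers $2-\omega(\gamma)\geq0$ add up to $2j$ over all three vertices of $c$.
\item If $(p,j)=(4,0)$, then $y=1$ and $\omega(\gamma)=2$. At most one heavy edge from $\gamma$ stays in $c$. So the term is at most the number of ends from $\gamma$ that leave $c$, and there are at most four such ends in total.
\end{itemize}
This proves~\eqref{eq:corner}.

Let $u(z)$ be the number of plain edges at $z\in Z$. Over the corners at $z$, the numbers $1+\eta(\gamma)$ add up to $n-1$ and the numbers $\omega(\gamma)$ add up to $2u(z)$. With $Y=\sum_{c\ne F}y(c)$ we conclude
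\begin{equation}\label{eq:Z}
h(n-1)\le2\sum_{z\in Z}u(z)+4Y.
\end{equation}

From $u=m-2x$, \eqref{eq:sums} and~\eqref{eq:local} we get
\[
u=6n-12-m-2Y-2\bigl(n-h-3+j(F)+r(F)\bigr).
\]
By Lemma~\ref{lem:cells}(iii), at least $n-h-j(F)-r(F)$ plain edges are sides of $F$, and these have no endpoint in $Z$. At most $\binom h2$ plain edges have both endpoints in $Z$. Hence
\[
\sum_{z\in Z}u(z)\le3n+3h-6-m-2Y+\binom h2.
\]
Inserting this and~\eqref{eq:assume} into~\eqref{eq:Z} yields $(h-1)n\le h^2+6h-8$. This means $n\le8$ for $h=2$ and $n\le9$ for $h=3$, a contradiction.
\end{proof}

Next we show that smaller cells cannot accommodate all heavy edges. We define the \emph{slack} of a cell by $\ell(c)=6\delta(c)-\eta(c)$. By~\eqref{eq:sums} and~\eqref{eq:ends},
\begin{equation}\label{eq:slack}
\sum_c\ell(c)=25n-48-n^2-4m.
\end{equation}
Wedges have slack $0$ by Lemma~\ref{lem:cells}(ii). For every cell, \eqref{eq:local} and Lemma~\ref{lem:cells}(iv) give
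\begin{equation}\label{eq:slacklocal}
\ell(c)\ge(p-3)(8-p)+5j+\tfrac92r.
\end{equation}
A special cell with $p=2$ has $j=2$, and one with $p=3$ has $j\ge1$. So we can read off the following facts.
\begin{enumerate}[label=(\alph*)]
\item Every cell with $p\le8$ has $\ell\ge0$.
\item Every special cell with $p\le7$ has $\ell\ge4$.
\item Every special cell with $p\le6$ has $\ell\ge p$. Equality requires $p\in\{4,6\}$, $j=r=0$ and $\eta=p(p-2)$.
\end{enumerate}

\begin{lemma}\label{lem:eleven}
We have $n=10$.
\end{lemma}

\begin{proof}
Assume first that $n\ge12$. The function $p(p-2)/(\frac32p-4)$ equals $6$ at $p=8$ and increases from there on. Let $\lambda\ge6$ be its value at $p=n-4$.

Every cell satisfies $\eta(c)\le\lambda\delta(c)$. For $p\le8$ this is (a). For $8\le p\le n-4$ it follows from~\eqref{eq:local} and Lemma~\ref{lem:cells}(iv). Larger cells are excluded by Lemma~\ref{lem:nolarge}. Summing over all cells gives $n(n-1)\le2m+\lambda(4n-8-m)$. The right-hand side decreases with $m$, so by~\eqref{eq:assume}
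\[
n^2-6n+4\le\tfrac32\lambda(n-4)=(n-4)^2+\frac{2(n-4)^2}{3n-20}\le(n-4)^2+(n-4).
\]
This is false for $n>8$.

Assume now that $n=11$. Then $m\ge26$ and all cells have $p\le7$. The total slack is $106-4m\le2$, so there is no special cell by (a) and (b). Then $y(c)=0$ for all cells, and~\eqref{eq:sums} gives $m\ge27$. But now the total slack is negative, which contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The lower bound is in Proposition~\ref{prop:LB}. For the upper bound it remains to refute $n=10$ and $m\ge23$. Here all cells have $p\le6$, and the total slack is $102-4m\le10$.

A corner of a triangle contains at most one heavy end, since this end must cross the opposite side. Call the corner \emph{idle} if it contains none. The slack of a triangle is its number of idle corners.

Call a vertex \emph{ordinary} if it lies on no special cell. Such a vertex is not isolated in $L$. Suppose it has $\alpha$ corners in wedges and $\tau$ corners in triangles, $\varepsilon$ of them idle. Then $9=\alpha+2\tau-\varepsilon$, and $\alpha+2\tau$ is twice its number of plain edges. So $\varepsilon$ is odd. Together with (c) this gives
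\[
10\ge\sum_c\ell(c)\ge\sum_{c\text{ special}}p(c)+\#\{\text{ordinary vertices}\}\ge10.
\]
Equality holds throughout, and we obtain the following.
\begin{itemize}
\item We have $m=23$, so there are $22$ heavy edges.
\item The special cells are vertex-disjoint quadrilaterals and hexagons bounded by plain edges. All their diagonals are heavy edges that stay in the cell.
\item Every ordinary vertex has exactly one idle corner, and hence exactly five plain edges. No other vertex has an idle corner.
\end{itemize}
By~\eqref{eq:sums} we have $x=\sum_cy(c)-1$, so there is at least one special cell. We distinguish two cases.

\medskip
\noindent\textit{Case 1. The special cells are not just one quadrilateral.}
Only wedges have corners at crossings. So each crossing of $L$ is surrounded by four wedges. Their sides form a $4$-cycle, which no heavy edge crosses by Lemma~\ref{lem:cells}(ii).

Two such $4$-cycles share at most one edge. Otherwise they would share three vertices, hence one of their crossing diagonals, and hence the crossing. Therefore at most $(23-2x)-4x+\binom x2$ plain edges are crossed by heavy edges. On the other hand, every heavy edge that is not a diagonal of a special cell must cross a plain edge of its own. The three possibilities are as follows.
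\begin{center}
\begin{tabular}{lccc}
special cells & $x$ & plain edges needed & available at most\\\hline
two quadrilaterals & $1$ & $18$ & $17$\\
one hexagon & $2$ & $13$ & $12$\\
a quadrilateral and a hexagon & $3$ & $11$ & $8$
\end{tabular}
\end{center}
Each row is a contradiction.

\medskip
\noindent\textit{Case 2. The only special cell is a quadrilateral $v_1v_2v_3v_4$.}
Then $x=0$, all other cells are triangles, and the six ordinary vertices have degree $5$ in $L$. We take indices modulo $4$.

Let $d$ be the degree of $v_a$ in $L$. Let $\sigma\le2$ be the number of heavy ends at $v_a$ that start in the quadrilateral and leave it. Counting the edges at $v_a$ gives $9=d+(d-1)+1+\sigma$, so $d=4$.

Let $w_a$ be the third vertex of the triangle at the side $v_av_{a+1}$. It is ordinary, because the diagonals of the quadrilateral are heavy. The neighbors of $v_a$ in $L$ are $v_{a-1},w_{a-1},w_a,v_{a+1}$ in this order. In particular, $w_{a-1}$ and $w_a$ are distinct and adjacent in $L$.

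At least two ordinary vertices are not among $w_1,\dots,w_4$. They have no neighbor on the quadrilateral, so each is adjacent to all five other ordinary vertices. This leaves at most three further neighbors for each $w_a$. As $w_1$ is adjacent to $v_1$, $v_2$, $w_2$ and $w_4$, we must have $w_2=w_4$. But then $w_2$ is adjacent to all of $v_1,\dots,v_4$, a contradiction.
\end{proof}

\subsection{Counting the Edges with at Most Two Crossings}

Now let $k=2$. Let $e_1$ and $e_2$ be the numbers of light edges with one and with two crossings in $L$, so that $x=\frac12e_1+e_2$. For a cell $c$ we define $w(c)=2i+j+5b-10$. From~\eqref{eq:euler} and~\eqref{eq:r} we obtain
\begin{equation}\label{eq:w}
\sum_cw(c)=5n-10-m-x\qquad\text{and}\qquad w(c)\ge2p-5+j+\tfrac32r.
\end{equation}

A cell with $w\le0$ has $b=1$ and $2i+j\le5$, and it is bounded by a cycle. Its \emph{type} $(i,j)$ is $(0,3)$, $(0,4)$ or $(1,2)$ if $w<0$. Its type is $(0,5)$, $(1,3)$ or $(2,1)$ if $w=0$. No heavy edge that starts in such a cell stays in it or leaves it through a side.

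A \emph{middle segment} is a segment between two crossings. There are $e_2$ of them.

\begin{lemma}\label{lem:twoplane}
We have
\[
\tfrac12e_1+\sum_c\max\{0,w(c)\}\le5n-10-m.
\]
In case of equality, no cell has type $(0,3)$ or $(0,4)$, and every middle segment bounds exactly one cell of type $(1,2)$.
\end{lemma}

\begin{proof}
Consider a middle segment between the crossings of its edge with $f$ and with $g$. An adjacent cell of type $(0,3)$ or $(0,4)$ uses the middle segment of $f$. An adjacent cell of type $(0,3)$ or $(1,2)$ uses the common point of $f$ and $g$. Each of these can happen on only one side of the segment. So if both adjacent cells have $w<0$, their types are $(0,4)$ and $(1,2)$.

Moreover, a cell of type $(0,4)$ cannot border cells of type $(1,2)$ along two opposite segments. Otherwise the edges containing its other two segments would share both endpoints.

Assign each middle segment to its adjacent cell of type $(1,2)$ if there is one. Otherwise assign it to its adjacent cell with $w<0$, if there is one. A cell of type $(1,2)$ receives $1=|w|$ segment. A cell of type $(0,3)$ receives $3>|w|$ segments, and a cell of type $(0,4)$ receives at least $2>|w|$. So the negative values of $w$ add up to at least $-e_2$, with equality only in the stated situation. The lemma now follows from~\eqref{eq:w}.
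\end{proof}

\begin{lemma}\label{lem:common}
Two vertices $z,z'$ that are not on a cell $F$ have at most six common $L$-neighbors on $F$.
\end{lemma}

\begin{proof}
Join a point $o$ inside $F$ to the common neighbors by arcs in $F$ that meet only in $o$. Together with the edges from $z$, these arcs form internally disjoint curves from $z$ to $o$, one through each common neighbor. The curves cut the sphere into sectors, and $z'$ lies in one of them. A light edge from $z'$ avoids $F$ and has at most two crossings. So it can end only on one of the first three curves in either direction from this sector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $n\ge536$ and $m\ge3n-3$. By Proposition~\ref{prop:LB} it suffices to show that $m=3n-3$ and that $3$ divides $n-1$. We proceed in three steps.

\medskip
\noindent\textit{Step 1. Some cell has at least $n-17$ vertices.}
Suppose not. At most $2m$ heavy edges cross a light edge. Every other heavy edge stays in a cell with $w\ge\max\{1,2p-5\}$. Such a cell contains at most $\binom p2$ heavy edges. This number is at most $3w$ for $p\le10$, and at most $\frac{p+2}{4}w$ for $p\ge10$. Since $p\le n-18$, Lemma~\ref{lem:twoplane} gives
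\[
\binom n2\le3m+\frac{n-16}{4}(5n-10-m)\le9n-9+\frac{(n-16)(2n-7)}{4}.
\]
This is false for $n>76$.

\medskip
Let $F$ be a cell with $n-h$ vertices, where $h\le17$. By~\eqref{eq:w} and Lemma~\ref{lem:twoplane},
\begin{equation}\label{eq:rest}
\tfrac12e_1+\sum_{c\ne F}\max\{0,w(c)\}\le5n-10-m-w(F)\le2h-2\le32.
\end{equation}
In particular, $h\ge1$.

\medskip
\noindent\textit{Step 2. We have $h=1$.}
Let $z$ be a vertex not on $F$. At most $e_1$ heavy edges at $z$ cross a light edge that is not plain. Every other heavy edge at $z$ starts in a cell $c\ne F$ with $w(c)\ge1$, and it stays in $c$ or leaves $c$ through a side.

As $2p\le w+5$ and $2i\le w+5$, the cell $c$ accounts for at most $p-1+2i\le8w$ of these edges. So by~\eqref{eq:rest} there are at most $256$ heavy edges at $z$. If $h\ge2$, two vertices not on $F$ thus have at least $n-17-512\ge7$ common $L$-neighbors on $F$. This contradicts Lemma~\ref{lem:common}.

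\medskip
\noindent\textit{Step 3. We have $m=3n-3$, and $3$ divides $n-1$.}
For $h=1$ the first two inequalities in~\eqref{eq:rest} are equalities. Hence $m=3n-3$ and $e_1=0$, the cell $F$ is regular with $j(F)=0$, and all other cells have $w\le0$. Moreover, equality holds in Lemma~\ref{lem:twoplane}.

Suppose a cell of type $(1,3)$ has boundary $v,q_1,q_2,q_3$, where $v$ is the vertex. The other cell at the middle segment $q_1q_2$ has type $(1,2)$. So the edge through $v$ and $q_1$ continues from $q_1$ directly to the vertex of that cell. This contradicts $e_1=0$.

Thus all cells other than $F$ have type $(1,2)$, $(0,5)$ or $(2,1)$. Each of the $x=e_2$ middle segments lies between a cell of type $(1,2)$ and a cell of type $(0,5)$. These two types therefore account for $2x$ and $x$ of the $4x$ corners at crossings. It follows that exactly $x$ cells have type $(2,1)$.

Counting sides gives $2u=x+(n-1)$. With $3(n-1)=m=u+x$ we obtain $5(n-1)=3x$. So $3$ divides $n-1$.
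\end{proof}

\subsection{Counting the Edges with at Most $k$ Crossings}

For arbitrary $k$ we average over the stars of $K_n$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The lower bound is in Proposition~\ref{prop:LB}. For a vertex $v$, let $L_v$ be the set of light edges that are not incident to $v$ and cross no edge at $v$. A light edge has two endpoints, and the edges crossing it have at most $2k$ endpoints. So it belongs to all but at most $2k+2$ of the sets $L_v$. Hence some vertex $v$ satisfies
\[
|L_v|\ge m-\frac{(2k+2)m}{n}.
\]

The edges at $v$ form a crossing-free spanning star. Cutting the sphere along this star gives a disc, and each of the other $n-1$ vertices appears exactly once on its boundary. The edges of $L_v$ are arcs in this disc, and any two of them meet at most once. So two of them cross if and only if they have four distinct endpoints that alternate along the boundary.

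The straight-line drawing of $L_v$ in convex position with the same cyclic order thus has the same crossing pairs. It follows that $|L_v|\le M_k(n-1)$. Finally, $m\le4.108\sqrt k\,n$ by the theorem of Pach and T\'oth~\cite{PT}, and therefore
\[
m\le M_k(n-1)+(2k+2)\cdot4.108\sqrt k\le M_k(n-1)+9(k+1)\sqrt k.\qedhere
\]
\end{proof}

\section{Discussion}

We have determined the maximum number of edges with at most one crossing in a simple drawing of $K_n$ for all $n\ge10$, and with at most two crossings for all $n\geq536$. In both cases Ringel's wheel remains optimal once its sectors are filled with small cliques. Several questions are left open.

We made no attempt to optimize the threshold in Theorem~\ref{thm:two}. What is the smallest $n$ from which on its formula holds?

For $k\ge3$ we have no exact formula. Filling the sectors of the wheel with copies of $K_6$ shows that $H_4(n)\ge\frac72(n-1)$ for large $n\equiv1\pmod4$. Theorem~\ref{thm:all} matches this up to an additive constant. Does equality hold?

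Finally, the proof of Theorem~\ref{thm:all} shows that $(n-2k-2)H_k(n)\le nM_k(n-1)$. So $H_k(n)=(1+o(1))M_k(n)$ whenever $k=o(n)$, and the behavior for large $k$ is a question about convex position. By Proposition~\ref{prop:ladder}, the number of edges per vertex can then be as large as $(2/\sqrt3-o(1))\sqrt k$. Is the constant $2/\sqrt3$ best possible?

\begin{thebibliography}{9}

\bibitem{Abrego}
B.~M. \'Abrego, J.~Dandurand, S.~Fern\'andez-Merchant, E.~Lagoda, and Y.~Sapozhnikov.
Book crossing numbers of the complete graph and small local convex crossing numbers.
arXiv preprint, 2016.

\bibitem{CS}
I.~Chen and O.~Sol\'e-Pi.
On the crossing profile of rectilinear drawings of $K_n$.
arXiv:2501.04980, 2025.

\bibitem{HM}
H.~Harborth and I.~Mengersen.
Edges with at most one crossing in drawings of the complete graph.
In \emph{Topics in Combinatorics and Graph Theory}, Physica-Verlag, 1990.

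\bibitem{HT}
H.~Harborth and C.~Th\"urmann.
Minimum number of edges with at most $s$ crossings in drawings of the complete graph.
\emph{Congressus Numerantium}, 102:83--90, 1994.

\bibitem{DF}
M.~Kaufmann, B.~Klemz, K.~Knorr, M.~M. Reddy, F.~Schr\"oder, and T.~Ueckerdt.
The Density Formula: One lemma to bound them all.
In \emph{Proc.\ 32nd International Symposium on Graph Drawing and Network Visualization}, 2024.

\bibitem{KU}
M.~Kaufmann and T.~Ueckerdt.
The density of fan-planar graphs.
arXiv:1403.6184, 2014.

\bibitem{KV}
J.~Kyn\v{c}l and P.~Valtr.
On edges crossing few other edges in simple topological complete graphs.
\emph{Discrete Mathematics}, 309(7):1917--1923, 2009.

\bibitem{PT}
J.~Pach and G.~T\'oth.
Graphs drawn with few crossings per edge.
\emph{Combinatorica}, 17(3):427--439, 1997.

\bibitem{Ringel}
G.~Ringel.
Extremal problems in the theory of graphs.
In \emph{Theory of Graphs and its Applications (Smolenice, 1963)}, pages 85--90, 1964.

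\end{thebibliography}

\end{document}
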